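\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\fnm}{\mathfrak F_N^{min}}
\newcommand{\om}{\overline\omega}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Fermat curves of arbitrary exponent]{The dualizing sheaf on the minimal regular model of a Fermat curve of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
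For every $N\ge4$ we compute the normalized arithmetic self-intersection of the dualizing sheaf on the minimal regular model of the Fermat curve of exponent $N$ over $\ZZ[\zeta_N]$, with an error $O(\log^2N/N)$. For squarefree $N$ we obtain an exact formula. If $p^2$ divides $N$, then the expansion of the local term at $p$ involves the number of solutions of the Fermat congruence modulo $p^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fermat curves
\[
F_N: X^N+Y^N=Z^N,\qquad N\ge4,
\]
of genus $g=(N-1)(N-2)/2$, are among the few curves of large genus whose arithmetic invariants one can hope to compute. Let $\fnm$ be the minimal regular model of $F_N$ over $\ZZ[\zeta_N]$. We study the arithmetic self-intersection $\om_N^2$ of the sheaf $\omega_{\fnm/\ZZ[\zeta_N]}$ with its Arakelov metric.

McCallum \cite{Mc} described $\fnm$ for prime $N$, and Curilla and M\"uller \cite{CM} did so for odd squarefree composite $N$. For prime $N$, upper bounds on $\om_N^2$ are due to K\"uhn \cite{Ku} and Curilla--K\"uhn \cite{CK}, and lower bounds to K\"uhn--M\"uller \cite{KM}. For odd squarefree composite $N$ it is shown in \cite{CM} that
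\begin{equation}\label{eq:CM}
\frac{\varphi(N)\log N}{5N^2}<\om_N^2\le(2g-2)\kappa\,\varphi(N)\log N+O(g\,\varphi(N)\log\log N)
\end{equation}
with an unspecified constant $\kappa$. The two sides differ by a factor of order $N^4$. More recently, Andreasson and Berman \cite{AB} obtained explicit upper bounds for Fermat curves of any exponent by comparing the Arakelov metric with the K\"ahler--Einstein metric. For the modular curves $X_0(N)$, the leading term of the corresponding invariant was found in \cite{AU,MU,DM}.

Our main result determines all terms of $\om_N^2/((2g-2)\varphi(N))$ which do not tend to zero, with no condition on $N$. For a prime $p$ let
\[
\varrho_p=\#\{a\in\{2,\dots,p-1\}: a^p+(1-a)^p\equiv1\bmod p^2\}.
\]
All implied constants in this paper are absolute.

\begin{thm}\label{thm:main}
There are a real constant $\kappa_0$ and rational numbers $c(q)\in[0,5]$, indexed by the prime powers $q$, such that for all $N\ge4$
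\[
\frac{\om_N^2}{(2g-2)\varphi(N)}=2\log N+\kappa_0+\sum_{p^n\|N}c(p^n)\log p+O\Big(\frac{\log^2N}{N}\Big).
\]
They satisfy
\[
c(p)=\frac{3p^2-4}{p^2(p-1)},\qquad
c(p^n)=\frac3p-\frac{2\varrho_p}{p^2}+O\Big(\frac1{p^2}\Big)\quad(n\ge2).
\]
\end{thm}

The constant $\kappa_0$ is given by the integral formula \eqref{eq:kappa}.

\begin{coro}\label{cor:main}
For all $N\ge4$ we have
\[
\om_N^2=(2g-2)\varphi(N)\Big(2\log N+3\sum_{p\mid N}\frac{\log p}{p}+O(1)\Big).
\]
\end{coro}

So the best constant in \eqref{eq:CM} is $\kappa=2$. With this constant, the term of order $g\varphi(N)\log\log N$ really occurs when $N$ is the product of the odd primes up to a given bound.

We deduce Theorem \ref{thm:main} from an identity which holds for all $N$, Theorem \ref{thm:identity}. For squarefree $N$ it is completely explicit. Consider the probability measure
\begin{equation}\label{eq:nu}
d\nu_N=\frac1{\pi g}\sum_{\substack{a,b,c\in\frac1N\ZZ_{>0}\\ a+b+c=1}}
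\frac{\Gamma(1-a)\Gamma(1-b)\Gamma(1-c)}{\Gamma(a)\Gamma(b)\Gamma(c)}\,|t|^{2a-2}|1-t|^{2b-2}\,d^2t
\end{equation}
on $\mathbb C$, and put $E_N=\iint\log|s-t|\,d\nu_N(s)\,d\nu_N(t)$. Let $\iota_N=1$ if $N$ is prime and $\iota_N=0$ otherwise.

\begin{thm}\label{thm:sqfree}
If $N\ge4$ is squarefree, then $\om_N^2/((2g-2)\varphi(N))$ equals
\[
\frac{2g}{N^2}E_N+\sum_{p\mid N}\frac{3N^2-2Np-10N+6p-6-4(N/p)^2+12(N/p)+\iota_N}{(p-1)N(N-3)}\log p .
\]
\end{thm}

For odd composite $N$, the sum is the geometric contribution to the upper bound of \cite{CM}, divided by $\varphi(N)$. That part of their bound is therefore exact.

The main difficulty lies at the primes with $p^2\mid N$, where no description of the special fiber of $\fnm$ is available. We do not give one, and we have no closed formula for $c(p^n)$ when $n\ge2$. Instead, we characterize $c(q)$ by an extremal problem on the single curve $F_q$, and we estimate the order of a differential along the vertical components of all regular models at once.

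This order is a variant of the weight functions studied in \cite{BN}; see \cite{CTT,Wa} for related uses of the different. The presentation of valuation rings in \S\ref{sec:pres} is familiar from the theory of prisms \cite{BS}, and Lemma \ref{lem:twist} is in the spirit of Faltings' almost purity estimates \cite{Fa}. The Witt vector argument in \S\ref{sec:lower} was suggested by the explicit reciprocity law of Br\"uckner and Vostokov \cite{Vo} and by Kato's refined Swan conductor \cite{Ka}. We need no results from these papers. Standard facts on regular models and on Arakelov theory are taken from \cite{Liu} and \cite{La}.

Part I is local. After the preliminaries in Section \ref{sec:prelim}, we define the contribution of a prime $p\mid N$ in Section \ref{sec:local} and compute it when $p^2\nmid N$. Section \ref{sec:ram} contains the ramification estimates for higher powers of $p$, and Section \ref{sec:cq} applies them to $c(q)$. In Part II we evaluate the archimedean contribution (Section \ref{sec:arch}) and prove the results stated above (Section \ref{sec:final}).

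\section*{\large Part I: The contribution of the primes dividing the exponent}

\section{Preliminaries}\label{sec:prelim}

Fix a prime $p$ and a power $q=p^n$ with $n\ge1$. Let $W$ be the ring of Witt vectors of $\overline\FF_p$, let $\zeta=\zeta_q$, and let $K$ be the fraction field of $R=R_q=W[\zeta]$. Put
\[
e=\varphi(q),\qquad \pi=\zeta-1,\qquad \zeta_p=\zeta^{q/p},\qquad\lambda=\zeta_p-1.
\]
All valuations in characteristic zero are normalized by $v(p)=1$. Thus $v(\pi)=1/e$ and $v(\lambda)=1/(p-1)$.

\subsection{Divisorial rings}
A \emph{divisorial ring} over $R$ is a complete discrete valuation ring $O$ dominating $R$ whose residue field is a function field in one variable over $\overline\FF_p$. Examples are the completed local rings of the vertical components of a regular model of a curve, and the completion $R\{s\}$ of $R[s]_{(\pi)}$.

If $s\in O$ has transcendental residue, then $O$ is finite over $R\{s\}$. The dualizing module of $O/R$ is then $\mathfrak D_{O/R\{s\}}^{-1}ds$, where $\mathfrak D$ denotes the different. For a differential $\vartheta$, let $v_O(\vartheta)$ be the valuation of the quotient of $\vartheta$ by a generator of this module. For a finite extension $O\subset O_1$ of divisorial rings over the same $R$ we have
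\begin{equation}\label{eq:diff}
v_{O_1}(\vartheta)=v_O(\vartheta)+v(\mathfrak D_{O_1/O})\ge v_O(\vartheta).
\end{equation}

\subsection{Vertical divisors as functions}
Let $t:C\to\PP^1_K$ be a finite morphism of smooth projective curves. We use only regular models of $C$ on which $t$ extends to a morphism to $\PP^1_R$. A \emph{model function} on $C$ is a vertical $\QQ$-divisor $D$ on such a model, identified with its pull-backs to higher models. If $v$ is the valuation of a vertical component of any regular model, we let $D(v)$ be the valuation of a local equation of $D$. Thus $\div(p)$ is the constant function $1$. Put
\[
\ell(D)=\frac{(t^*\calO(1)\cdot D)}{e\deg t},\qquad
\calE(D,D')=-\frac{(D\cdot D')}{e\deg t},\qquad \calE(D)=\calE(D,D)\ge0 .
\]
By the projection formula, these numbers do not change under pull-back along a finite cover. If $t$ is Galois, then every invariant model function comes from $\PP^1_K$, as one sees by taking the norm on an equivariant model.

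For $a\in R$ and $r\in\frac1e\ZZ_{\ge0}$, let $v_{a,r}$ be the Gauss valuation of $K(t)$ for the coordinate $s=(t-a)/\pi^{er}$. Write $v_0=v_{0,0}$ and
\[
\delta_{a,r}(v)=\max\{0,\min\{v(t-a),r\}\}.
\]
For $a=\infty$ replace $t-a$ by $1/t$. Then $\delta_{a,r}$ is a model function in the class of $t^*\calO(1)\otimes s^*\calO(-1)$. Hence every model function $D$ on $\PP^1_K$ satisfies
\begin{equation}\label{eq:pair}
\ell(D)=D(v_0),\qquad \calE(D,\delta_{a,r})=D(v_{a,r})-D(v_0).
\end{equation}
In particular $\calE(\delta_{a,r})=r$, and $\calE(\delta_{a,r},\delta_{a',r'})=0$ if $a$ and $a'$ have different reductions.

\subsection{The polynomial $\psi$}\label{sec:psi}
For odd $p$ put
\[
\psi(t)=\frac{t^p+(1-t)^p-1}{p}\equiv-\sum_{j=1}^{p-1}\frac{t^j}{j}\pmod p.
\]
We recall the shape of its reduction from \cite{Mc}. The derivative $t^{p-1}-(1-t)^{p-1}$ has the simple roots $2,\dots,p-1$ modulo $p$, and no others. So $\psi\bmod p$ has the simple roots $0$ and $1$, it has $\varrho_p$ double roots in $\FF_p$, and it has $p-3-2\varrho_p$ simple roots outside $\FF_p$.

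Let $\Sigma$ be the group generated by $t\mapsto1-t$ and $t\mapsto1/t$. Since $\psi(1-t)=\psi(t)=-t^p\psi(1/t)$, the set of these roots together with $\infty$ is stable under $\Sigma$.

\section{The local minimal regular model}\label{sec:local}

Let $N=qm$ with $p\nmid m$. For a prime $\mathfrak p\mid p$ of $\ZZ[\zeta_N]$, the completed strict Henselization at $\mathfrak p$ is $R$. Base change to $R$ preserves minimal regular models and intersection numbers, so we work over $R$.

\subsection{The local term}
Let $\mathfrak F_N^0\subset\PP^2_R$ be the plane model, and put $x=X/Z$, $y=Y/Z$, $t=x^N$. The morphism $t:\mathfrak F_N^0\to\PP^1_R$ is finite, and its generic fiber is Galois with group $\mu_N^2$. The dualizing sheaf of $\mathfrak F^0_N$ is $\calO(N-3)$, where $Z^{N-3}$ corresponds to
\[
\eta=\frac{dx}{Ny^{N-1}}=-\frac{dy}{Nx^{N-1}}.
\]
We denote its pull-back to any higher model by $H$. We regard $H$, and its multiple $NH$, as sheaves of rational differentials.

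Let $v$ be the valuation of a vertical component of a model of $\PP^1_K$, and let $O$ be the completed valuation ring of an extension of $v$ to $K(F_N)$. The \emph{weight} $w_N(v)$ is the value of $v_O$ on a local generator of $NH$. It does not depend on the extension. If $v(t)\ge0=v(1-t)$, then
\begin{equation}\label{eq:wdx}
w_N(v)=v_O(dx).
\end{equation}
Similar formulas hold on the other charts, so $w_N\ge0$. All of this makes sense for $N\ge2$.

Now let $N\ge4$, and let $\calX$ be a regular model dominating $\mathfrak F^0_N$ and $\fnm$. Define vertical divisors $\calW$ and $P_N$ on $\calX$ by
\[
\omega_{\calX}=NH(\calW),\qquad \omega_{\fnm}|_{\calX}=NH(P_N).
\]
On the components of $\calX$, the values of $\calW$ are those of $w_N$. The model function $P_N$ is independent of $\calX$ and invariant under $\mu_N^2$, so we view it on $\PP^1_K$. For a model function $D$ put
\[
Q_N(D)=\frac{2(H\cdot D)+D^2}{eN(N-3)}=2\ell(D)-\frac N{N-3}\calE(D).
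\]
The \emph{local term} at $p$ is $c_p(N)=Q_N(P_N)$. The next lemma is a form of the Zariski decomposition for vertical divisors.

\begin{lemma}\label{lem:var}
We have $0\le P_N\le\min\{w_N,P_N(v_0)\}$. If $D\le w_N$ is a model function, then $Q_N(D)\le c_p(N)$.
\end{lemma}

\begin{proof}
The divisor $\calW-P_N$ is effective and is contracted in $\fnm$. As $\calX$ is arbitrary, $P_N\le w_N$. The sheaf $NH\subset\omega_\calX$ is globally generated, and global sections of $\omega_\calX$ come from $\fnm$. Hence $P_N\ge0$.

By minimality, $L=H(P_N)$ has nonnegative degree on every vertical component $C$. If $C$ does not lie above $v_0$, then $(H\cdot C)=0$, so $(P_N\cdot C)\ge0$. If $P_N$ is maximal on such a component, it is therefore maximal on all its neighbors. Since the special fiber is connected, $P_N\le P_N(v_0)$.

Finally, choose $\calX$ so that it carries $D$. Then $D\le\calW$, and
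\[
eN(N-3)\big(Q_N(D)-Q_N(P_N)\big)=2L\cdot(D-P_N)+(D-P_N)^2\le2L\cdot(\calW-P_N)=0.\qedhere
\]
\end{proof}

\subsection{Primes dividing the exponent exactly once}
We use the blow-up from \cite{Mc,CM}, now allowing $p=2$ and any $m$ prime to $p$.

\begin{prop}\label{prop:once}
Let $N=pm\ge4$ with $p\nmid m$. The blow-up $\widetilde\calX$ of $\mathfrak F^0_N$ along its reduced special fiber has only rational double points of type $A$. Its minimal resolution is $\fnm$ if $m>1$, and is the blow-up of $\fnm$ in one point if $m=1$. Moreover,
\[
c_p(N)=\frac{3N^2-12N-4m^2+12m+\iota_N}{(p-1)N(N-3)}.
\]
\end{prop}

\begin{proof}
After renaming coordinates, each point of the special fiber lies in a chart $\alpha x^N+\beta y^N=1$, with $\alpha,\beta\in\{\pm1\}$, on which $y$ is invertible. Put $f=\alpha x^m+\beta y^m-1$. The equation becomes $f^p+p\Psi(x,f)=0$ with $\Psi\in\ZZ[x,f]$, and
\[
\Psi_f=y^{m(p-1)}-f^{p-1},\qquad \Psi_x=\alpha mx^{m-1}\big(x^{m(p-1)}-y^{m(p-1)}\big).
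\]
So $\Psi_f$ is a unit along the special fiber, and $\Psi(x,0)\not\equiv0\bmod p$. Write $p=u\pi^{p-1}$ and blow up $(\pi,f)$.

On the chart $f=\pi z$, the ambient scheme is smooth over $R$ with \'etale coordinates $x,z$. The equation of $\widetilde\calX$ is
\begin{equation}\label{eq:chart}
u\Psi(x,0)+\pi U=0,\qquad U=z^p+u\,\frac{\Psi(x,\pi z)-\Psi(x,0)}{\pi}.
\end{equation}
Here $\partial U/\partial z$ is a unit, so $x,U$ are \'etale coordinates as well. Near a closed point we add a function of $x$ to $U$ and obtain an equation $\pi U=(x-x_0)^j\cdot(\text{unit})$. Such a point is regular or of type $A_{j-1}$. On the chart $\pi=fz'$ the equation is $f+uz'^{\,p-1}\Psi=0$. It is regular at the remaining points, where $z'=f=0$.

Let $E$ be the exceptional divisor of the blow-up of $\PP^2_R$, and let $\Pi\cong\PP^2_{\overline\FF_p}$ be the strict transform of the special fiber. Then $\div(\pi)=E+\Pi$. The curve $C=\Pi\cap\widetilde\calX$ is the smooth plane curve $f=0$. Since $\calO(\Pi)|_\Pi=\calO(-m)$, we get $C^2=-m^2$, and clearly $(H\cdot C)=(N-3)m$.

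The plane model has multiplicity $p-1$ along the center, so adjunction gives $\omega_{\widetilde\calX}=H(-(p-2)E)$. The minimal resolution of a rational double point is crepant. On the resolution we therefore have
\[
\calW=\div(\pi)+(p-2)C.
\]
The dualizing sheaf has degree $m(2m-3)$ on $C$ and degree $(p-2)(C\cdot C')\ge0$ on any other component $C'$. So the model is minimal if $m>1$. If $m=1$, then $p\ge5$ and $C$ is exceptional. Contracting $C$ leaves the degrees $(p-3)(C\cdot C')\ge0$ and raises $2(H\cdot\calW)+\calW^2$ by $1$. As $(p-2)m=N-2m$, we obtain
\[
(p-1)N(N-3)\,c_p(N)=2N(N-3)+2(N-2m)(N-3)-(N-2m)^2+\iota_N.\qedhere
\]
\end{proof}

\section{Computations for prime power exponent}\label{sec:ram}

\subsection{A presentation of divisorial rings}\label{sec:pres}
Assume $e\ge2$, and let $O$ be a divisorial ring over $R$ with residue field $k$. Let $T_1\in O$ lift a separating transcendence basis of $k$. Let $\Lambda\subset O$ be the unramified extension of the completion of $W[T_1]_{(p)}$ with residue field $k$. Sending $T_2$ to a uniformizer gives a surjection $S=\Lambda[[T_2]]\to O$. The ring $S$ is formally \'etale over $W[T_1,T_2]$, and its module $\Omega$ of continuous differentials is free on $dT_1,dT_2$. We write $\tilde x\in S$ for a chosen lift of $x\in O$.

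Let $\Phi_q$ be the cyclotomic polynomial. Since $e\ge2$, we have $\Phi_q(\tilde\zeta)\equiv p$ modulo the square of the maximal ideal of $S$. So $S/\Phi_q(\tilde\zeta)$ is a discrete valuation ring which surjects onto $O$, and hence
\[
O=S/\Phi_q(\tilde\zeta)=(S\otimes_WR)/(\tilde\zeta-\zeta).
\]
We apply $v$ to elements of $S$ through their images in $O$. The valuation of an element of $\Omega$ is the least valuation of its two coefficients. Adjunction for the hypersurface $\tilde\zeta=\zeta$ gives
\begin{equation}\label{eq:jac}
v_O(dx)=v(J),\qquad\text{where } d\tilde x\wedge d\tilde\zeta=J\,dT_1\wedge dT_2 .
\end{equation}
In $\bar S=S/p=k[[T_2]]$ we have $\Phi_q(\tilde\zeta)=\varpi^e$, where $\varpi=\tilde\zeta-1$. Normalize the valuation $\bar v$ of $\bar S$ by $\bar v(\varpi)=1/e$. Since $O/p=\bar S/\varpi^e$, we have
\begin{equation}\label{eq:vbar}
\min\{v,1\}=\min\{\bar v,1\}\quad\text{on }S.
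\end{equation}

We need three preparatory lemmas.

\begin{lemma}\label{lem:root}
Let $y\in O^*$.
\begin{enumerate}
\item[(i)] If $v(d\tilde y)\ge s$ with $0<s\le1$, then $v(y-y_0^p)\ge s$ for some $y_0\in O$.
\item[(ii)] Suppose that $v(y-y_0^p)\ge s$ with $0<s\le p/(p-1)$. Then the different of the extension generated by $y^{1/p}$ has valuation at most $1-\frac{p-1}{p}s+\frac2e$. The term $2/e$ can be omitted if $es/p\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\tilde y=\sum a_jT_2^j$ in $\bar S$. If $\bar v(T_2^j)<s$, then $da_j=0$ and $ja_j=0$ by \eqref{eq:vbar}. So $a_jT_2^j$ is a $p$-th power.

(ii) We may assume that the degree is $p$. For a suitable choice of the root, $\xi=y^{1/p}-y_0$ has valuation at least $s/p$. The elements $\xi^i/\pi^{\lfloor ies/p\rfloor}$, $0\le i<p$, are integral. Their discriminant has valuation $p-\frac2e\sum_i\lfloor ies/p\rfloor$, and this is at least $p$ times the valuation of the different.
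\end{proof}

\begin{lemma}\label{lem:twist}
Let $x\in O$ with $w=v_O(dx)<1/2$. There is a divisorial ring $O'$ over $R_{pq}$, finite over $O$, which contains a $p$-th root $x'$ of $x$ and satisfies $v_{O'}(dx')=w/p$ relative to $R_{pq}$. For every $h\in O$ there is $h'\in O'$ with $v(h-h'^p)>1/2$.
\end{lemma}

\begin{proof}
Put $O'=S/\Phi_{pq}(\tilde\zeta)$. As above, this is a discrete valuation ring, and $O'/p=\bar S/\varpi^{pe}$. So the element $J$ of \eqref{eq:jac} has valuation $w/p$ in $O'$.

Let $\sigma$ be the lift of Frobenius to $S$ with $\sigma(T_i)=T_i^p$. For $\epsilon_1,\epsilon_2$ in the maximal ideal of $O'$, Taylor's formula with divided derivatives deforms $\sigma$ to a homomorphism $\sigma_\epsilon:S\to O'$ with $T_i\mapsto T_i^p+\epsilon_i$. Consider the equations
\[
\sigma_\epsilon(\tilde x)=\tilde x^p,\qquad\sigma_\epsilon(\tilde\zeta)=\tilde\zeta^p\qquad\text{in }O'.
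\]
They are given by integral power series in $\epsilon$. At $\epsilon=0$ they hold modulo $p$, and their Jacobian $\sigma(J)\equiv J^p$ has valuation $w$. Since $2w<1$, Hensel's lemma gives a solution with $v(\epsilon_i)\ge1-w$.

Now $\sigma_\epsilon(\Phi_q(\tilde\zeta))=\Phi_{pq}(\tilde\zeta)=0$, so $\sigma_\epsilon$ induces a local embedding $O\to O'$. It is finite, because it induces Frobenius on $k$. It becomes $W$-linear if we twist the $W$-structure of $O'$ by the Frobenius automorphism, which does not affect the dualizing module. Let $x'$ be the image of $\tilde x$ in $O'$. Then \eqref{eq:jac} gives $v_{O'}(dx')=w/p$. Finally, $v(\sigma_\epsilon(\tilde h)-\tilde h^p)\ge1-w$.
\end{proof}

\begin{lemma}\label{lem:rel}
Let $0\le j\le n$ and let $x,y\in O$ satisfy $x^q+y^{q/p^j}=1$. Write $\tilde x^q+\tilde y^{q/p^j}-1=B\,\Phi_q(\tilde\zeta)$ with $B\in S$. Then in $\Omega\otimes_SO$ we have
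\[
p^jx^{q-1}d\tilde x+y^{q/p^j-1}d\tilde y=\frac{p^jB}{\lambda}\,\frac{d\tilde\zeta}{\zeta}.
\]
\end{lemma}

\begin{proof}
Put $q'=q/p^{\max\{j,1\}}$. We have $d\Phi_q(\tilde\zeta)=\frac qp\Phi_p'(\tilde\zeta^{q/p})\tilde\zeta^{q/p-1}d\tilde\zeta$. Differentiating the definition of $B$ therefore shows that $\Phi_q(\tilde\zeta)\,dB\in q'\Omega$, whence $dB\in q'\Omega$. Divide the differentiated identity by $q'$ and then reduce modulo $\Phi_q(\tilde\zeta)$. The claim follows from $\zeta_p\Phi_p'(\zeta_p)=p/\lambda$. For $j=0$ one cancels a factor $p$ in the free module $\Omega\otimes O$.
\end{proof}

\subsection{Upper bounds for the weight}
By \eqref{eq:diff} and \eqref{eq:wdx}, we can bound $w_q(v)$ from above by working in any finite extension of the divisorial ring that defines it.

\begin{prop}\label{prop:gauss}
For every prime power $q$ we have $w_q(v_0)\le5/2$.
\end{prop}

\begin{proof}
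Adjoining a $p$-th root of a unit gives a different of valuation at most $1$. Starting from $R\{x\}$, this settles the case $n=1$. For $n\ge2$ it reduces us to finding a divisorial ring $O$ over $R_q$ with units $x,y$ such that $x$ has transcendental residue and
\[
x^q+y^{q/p^2}=1,\qquad v_O(dx)<\frac1{p(p-1)}\le\frac12 .
\]
For $n=2$ take $O=R\{x\}$.

Suppose that $O$ is given for some $n\ge2$. Lemma \ref{lem:rel} with $j=2$ shows $v(d\tilde y)\ge1$. By Lemma \ref{lem:root}(i) we can write $y=y_0^p+\pi^eh$ with $h\in O$. Take $O'$, $x'$ and $h'$ as in Lemma \ref{lem:twist}. Then
\[
v\big(y-(y_0+\pi^{e/p}h')^p\big)\ge1+1/p.
\]
As $p^2$ divides $pe$, Lemma \ref{lem:root}(ii) shows that adjoining $y^{1/p}$ to $O'$ gives a different of valuation at most $1/p^2$. In the resulting ring, $dx'$ has valuation less than $\frac1{p^2(p-1)}+\frac1{p^2}=\frac1{p(p-1)}$.
\end{proof}

\begin{prop}\label{prop:upper}
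Let $p\ge13$, $n\ge2$ and $r=p/(p-1)$. Let $a\in W$ lift a root of $\psi\bmod p$ other than $0,1$, of multiplicity $d$. If $d=2$, choose $a\in\ZZ$. Then
\[
w_q(v_{a^p,r})\le\frac1{p-1}\ \text{ if }d=1,\qquad
w_q(v_{a^p,r})\le\frac5{p(p-1)}\ \text{ if }d=2.
\]
\end{prop}

\begin{proof}
In $R_p\{s\}$ put $t=(a+\lambda s)^p$. The residue of $(t-a^p)/\lambda^p$ is transcendental. So any divisorial ring over $R_q$ which is finite over $R_p\{s\}$ induces $v_{a^p,r}$ on $K(t)$. By induction on $n\ge1$ we construct such a ring $O$, containing units $x,y$ with
\begin{equation}\label{eq:ind}
x^q=t,\qquad y^q=1-t,\qquad v(x+y-1)\ge\frac de,\qquad v_O(dx)\le\frac1{p-1}.
\end{equation}

For $n=1$ put $x=a+\lambda s$ and $y=1-x+\lambda z$. We have $v(\psi(x))\ge d/(p-1)$. So \eqref{eq:chart}, divided by $\lambda$, is a monic integral equation for $z$ with separable reduction. It has a root in an unramified extension $O$ of $R_p\{s\}$, and for $d=2$ it has a root divisible by $\lambda$. This gives \eqref{eq:ind}.

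In the induction step we replace $x,y$ by $p$-th roots $x',y'$. The third condition in \eqref{eq:ind} persists, since $(x'+y'-1)^p\equiv x+y-1\bmod p$.

Let $d=1$. Take $O'$ and $x'$ from Lemma \ref{lem:twist}, and apply Lemma \ref{lem:rel} with $j=1$ to the relation $x'^{\,pq}+y^q=1$ in $O'$. Modulo $p$ we have $B=(\tilde x'^{\,p}+\tilde y-1)^q/\varpi^{pe}$. By \eqref{eq:vbar}, $v(B)\ge q/e-1=v(\lambda)$, and so $v(d\tilde y)\ge1$. By Lemma \ref{lem:root}, adjoining $y^{1/p}$ gives a different of valuation at most $1/p$. The valuation of $dx'$ is then at most $\frac1{p(p-1)}+\frac1p=\frac1{p-1}$.

Let $d=2$. Apply Lemma \ref{lem:rel} with $j=0$ in $O$. Now $\bar v(B)\ge2q/e-1>1$, so $v(B)\ge1$. Choose a positive integer $b$ with $b(1-a)\equiv a\bmod p$. Since $t\equiv a\bmod p$, the lemma gives $v(d(\tilde x^b\tilde y))\ge1-\frac1{p-1}$. By Lemma \ref{lem:root}, adjoining a $p$-th root of $x^by$ gives a different of valuation at most $2/p+2/e$. In this extension $dx$ has valuation at most $5/(p-1)<1/2$. Applying Lemma \ref{lem:twist} to it, we obtain a ring which contains $p$-th roots of both $x$ and $y$, and in which $dx'$ has valuation at most $5/(p(p-1))$.
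\end{proof}

\subsection{A lower bound for the weight}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $p\ge5$, $n\ge2$ and $\varepsilon=\frac4{p(p-1)}$. Let $x,y\in O$ satisfy $x^q+y^q=1$, and put $a=x^{q/p}$. Then
\[
v_O(dx)\ge\frac2{p-1}-\varepsilon-v(\psi(a)).
\]
If the residue of $a$ is not in $\FF_p$, then also $v_O(dx)\ge\frac1{p-1}-\varepsilon$.
\end{prop}

\begin{proof}
Put $b=y^{q/p}$, $f=a+b-1$ and
\[
\alpha=\tilde x^{q/p-1}d\tilde x,\qquad\beta=\tilde y^{q/p-1}d\tilde y,\qquad\gamma=\tilde\zeta^{q/p-1}d\tilde\zeta .
\]
We use the lifts $\tilde f=\tilde x^{q/p}+\tilde y^{q/p}-1$ and $\tilde\lambda=\tilde\zeta^{q/p}-1$. Lemma \ref{lem:rel} with $j=0$ reads
\begin{equation}\label{eq:rel1}
\lambda(a^{p-1}\alpha+b^{p-1}\beta)=\zeta_p^{-1}B\gamma\quad\text{in }\Omega\otimes O.
\end{equation}
The main point is a second, approximate relation:
\begin{equation}\label{eq:rel2}
v\big(\lambda(\alpha+\beta)-f\gamma\big)\ge\frac2{p-1}-\varepsilon .
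\end{equation}

To prove it, let $L=k((T_2))$ and consider the ring $W_n(L)$ of Witt vectors of length $n$, with Frobenius $\mathsf F$ and Verschiebung $\mathsf V$. We write $[h]$ for the Teichm\"uller representative of the reduction of $h\in S$. The last ghost component, evaluated on arbitrary lifts, defines a ring homomorphism
\[
\operatorname{gh}:W_n(L)\to S[1/T_2]/p^n,\qquad (z_0,\dots,z_{n-1})\mapsto\sum_ip^i\tilde z_i^{\,p^{n-1-i}} .
\]
The map
\[
\partial\mathbf z=p^{1-n}d(\operatorname{gh}\mathbf z)\bmod p=\sum_iz_i^{p^{n-1-i}-1}dz_i\ \in\Omega\otimes L
\]
is additive, so it vanishes on $pW_n(L)$. Put
\[
\mathbf u=[\tilde\zeta]-1,\qquad
\mathbf z=\frac{[\tilde x]+[\tilde y]-1}{\mathbf u},\qquad
\mathbf b=\frac{[\tilde x]^p+[\tilde y]^p-1}{\Phi_p([\tilde\zeta])}.
\]
Then $\mathsf F\mathbf z=\mathbf b/\mathbf u$, $\operatorname{gh}\mathbf z=\tilde f/\tilde\lambda$ and $\operatorname{gh}\mathbf b=B\in S$.

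The components $b_i$ of $\mathbf b$ lie in $\bar S$. Indeed, suppose that $b_0,\dots,b_{i-1}$ do. Subtract their terms from $B$ and divide by $p^i$. This shows $b_i^{p^{n-1-i}}\in\bar S$, so $b_i\in\bar S$.

Write $\mathbf u=[\varpi]+\mathsf V\mathbf u'$ with $\mathbf u'\in W_n(\bar S)$. In this ring, $\mathbf u$ divides
$[\varpi]^3+(\mathsf V\mathbf u')^3=[\varpi]^3+p^2\mathsf V(\mathbf u'^3)$. Hence
\[
\mathsf F\mathbf z=[\varpi]^{-3}\mathbf c+p^2\mathbf d,\qquad\mathbf c\in W_n(\bar S),\quad\mathbf d\in W_n(L).
\]
The vector $\mathbf z'=\mathbf z-p\mathsf V\mathbf d$ satisfies $\mathsf F\mathbf z'=[\varpi]^{-3}\mathbf c$, so its components have $\bar v(z_i')\ge-3p^{i-1}/e$. Also, $\bar v(dz/z)\ge-\bar v(T_2)\ge-1/e$ for all $z\in L^*$. Since $n\ge2$, we obtain
\[
\bar v(\partial\mathbf z)=\bar v(\partial\mathbf z')\ge-\frac{3p^{n-2}+1}{e}\ge-\varepsilon.
\]
On the other hand, $\tilde\lambda^2\partial\mathbf z=\tilde\lambda(\alpha+\beta)-\tilde f\gamma$. By \eqref{eq:vbar}, this proves \eqref{eq:rel2}.

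Eliminating $\beta$ from \eqref{eq:rel1} and \eqref{eq:rel2} gives
\begin{equation}\label{eq:rel3}
v\big(\lambda(a^{p-1}-b^{p-1})\alpha-C\gamma\big)\ge\frac2{p-1}-\varepsilon,\qquad C=\zeta_p^{-1}B-b^{p-1}f.
\end{equation}
We claim that $v(C)=v(\psi(a))$ whenever $v(\psi(a))<2/(p-1)$. In $\bar S$ we have $B=\tilde f^p/\tilde\lambda^{p-1}$. In $O$ we have $p\psi(a)=(b-f)^p-b^p$, so
\[
\psi(a)\equiv-f^p/p-b^{p-1}f\pmod{f^2}.
\]
If $v(f)<v(\lambda)$, then $\psi(a)$, $B$ and $C$ all have valuation $pv(f)-1<v(f)$. Otherwise $\tilde f\equiv\tilde\lambda z\bmod p$ for some $z\in S$. As $\lambda^{p-1}/p\equiv-1\bmod\lambda$, both $C$ and $\psi(a)$ are then congruent to $\lambda(z^p-b^{p-1}z)$ modulo $\lambda^2$. This proves the claim.

The first inequality of the proposition is trivial if $v(\psi(a))\ge2/(p-1)$. Otherwise it follows from \eqref{eq:jac} on taking the exterior product of \eqref{eq:rel3} with $d\tilde x$. If the residue of $a$ is not in $\FF_p$, then $x$ is a unit, and so is $a^{p-1}-b^{p-1}$, which has the same residue as $\psi'(a)$. The exterior product with $d\tilde\zeta$ now gives the second inequality.
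\end{proof}

\section{The constants $c(q)$}\label{sec:cq}

\subsection{Removing the part of the exponent prime to $p$}
Put
\[
\tau(v)=\max\{v(t),v(1-t),-v(t)\}\ge0,
\]
so that $\min\{\tau,r\}=\delta_{0,r}+\delta_{1,r}+\delta_{\infty,r}$. Let $u_N(v)$ be the valuation of a uniformizer for an extension of $v$ to $K(F_N)$. Define
\[
w^\infty_q=\begin{cases}w_q&\text{where }\tau=0,\\ w_q-\tau/q+u_q&\text{where }\tau>0.\end{cases}
\]

\begin{lemma}\label{lem:tame}
For $N=qm$ with $p\nmid m$ we have $0\le w_q^\infty\le w_N\le w_q^\infty+\tau/N$.
\end{lemma}

\begin{proof}
The sheaf $NH$ is generated by $N\eta=xy\,dt/(Nt(1-t))$ where $v(t)\ge0$, and by $x^{N-3}N\eta$ where $v(t)<0$. Hence $w_N-\tau/N$ is the valuation of $dt/(qt(1-t))$ in the first case and of $dt/(q(1-t))$ in the second. These differentials do not involve $m$.

The extension $K(F_N)/K(F_q)$ is tame, with different of valuation $u_q-u_N$. By \eqref{eq:diff}, the function $w_N-\tau/N+u_N$ is independent of $m$. Where $\tau=0$, the extension is unramified, so $w_N=w_q$. Where $\tau>0$, we get $w_N=w_q^\infty+\tau/N-u_N$. Here $0<u_N\le\tau/N$, since $\tau/N$ is the valuation of $x$, $y$ or $1/x$. Finally, letting $m\to\infty$ in $w_N\ge0$ gives $w_q^\infty\ge0$.
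\end{proof}

\begin{defin}
Let $c(q)$ be the supremum of $2\ell(D)-\calE(D)$ over all model functions $D\le w_q^\infty$ on $\PP^1_K$.
\end{defin}

\begin{prop}\label{prop:cq}
The number $c(q)$ is rational and lies in $[0,5]$. For $N=qm\ge4$ with $p\nmid m$ we have
\[
-\frac{15}{N-3}\le c_p(N)-c(q)\le\frac{24}N .
\]
\end{prop}

\begin{proof}
We may take $D=0$, and every $D\le w_q^\infty$ has $\ell(D)\le5/2$ by Proposition \ref{prop:gauss}. So $0\le c(q)\le5$, and only functions with $\calE(D)\le5$ matter in the supremum. For these, Lemmas \ref{lem:var} and \ref{lem:tame} give $c_p(N)\ge2\ell(D)-\calE(D)-15/(N-3)$.

Conversely, $0\le P_N\le5/2$ by Lemma \ref{lem:var}. Hence $D=P_N-\min\{\tau,3N\}/N$ satisfies $D\le w_q^\infty$. By \eqref{eq:pair} we have $\ell(D)=\ell(P_N)$ and $\calE(D)\le\calE(P_N)+15/N+9/N$. Thus $c(q)\ge c_p(N)-24/N$.

For rationality, choose a $\mu_q^2$-equivariant regular model $\calY$ of $F_q$, dominating $\mathfrak F_q^0$, on which the reduced divisor $\mathcal B$ of $XYZ$ has normal crossings. Then
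\[
\omega_\calY(\mathcal B)=qH\big(\div(XYZ)+\calW^\infty\big),
\]
where $\calW^\infty$ is vertical and agrees with $w_q^\infty$ on the components of $\calY$. After blowing up a closed point, the new sheaf $\omega(\mathcal B)$ contains the pull-back of the old one. So $\calW^\infty\le w_q^\infty$ everywhere.

Pushing a vertical divisor forward to $\calY$ preserves $\ell$ and does not increase $\calE$. It therefore suffices to take the supremum over invariant divisors $D\le\calW^\infty$ on $\calY$. A quadratic function which is bounded above on a polyhedron attains its supremum, at a critical point on the affine hull of some face. Here the function and the polyhedron are defined over $\QQ$, so this value is rational.
\end{proof}

\subsection{The size of $c(q)$}

\begin{thm}\label{thm:cq}
We have $c(p)=\frac{3p^2-4}{p^2(p-1)}$. For $n\ge2$ we have $c(p^n)=\frac3p-\frac{2\varrho_p}{p^2}+O(p^{-2})$.
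\end{thm}

\begin{proof}
The first formula follows from Propositions \ref{prop:once} and \ref{prop:cq} on letting $m\to\infty$. For the second we may assume $p\ge13$, since $0\le c(q)\le5$.

Let $a_i$ run through $\infty$ and through lifts to $W$ of the distinct roots of $\psi\bmod p$, the roots in $\FF_p$ being lifted to $\ZZ$. Put $t_i=a_i^p$. Let $d_i=2$ if $a_i$ reduces into $\PP^1(\FF_p)$, and $d_i=1$ otherwise.

\emph{Lower bound.} With $\varepsilon$ as in Proposition \ref{prop:lower}, put
\[
D=\frac2p-\varepsilon-\frac1{p^2}-\frac1p\sum_id_i\,\delta_{t_i,1}.
\]
We show $D(v)\le w_q^\infty(v)$. Both functions are $\Sigma$-invariant, by \S\ref{sec:psi} and by the symmetry of $F_q$ in $X,Y,-Z$. So we may assume $v(t)\ge0=v(1-t)$. If $\tau(v)\ge1$, then $D(v)\le0$ and we are done. Otherwise $w_q^\infty(v)\ge v_O(dx)-1/p^2$, and we apply Proposition \ref{prop:lower}.

If $v(\psi(a))=0$, its first inequality suffices. If not, $a$ has the same residue as some $a_i$. Since $(a-a_i)^p\equiv t-t_i\bmod p$, we have
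\[
\delta_{t_i,1}(v)=\min\{p\,v(a-a_i),1\}.
\]
If this is less than $1$, then $v(\psi(a))\le d_i\delta_{t_i,1}(v)/p$, and the first inequality applies again. If it equals $1$, we use the second inequality when $d_i=1$, and $D(v)\le0$ when $d_i=2$.

So $D\le w_q^\infty$. As $\sum d_i^2=p+2\varrho_p+9$, formula \eqref{eq:pair} gives
\[
c(q)\ge\frac4p-2\varepsilon-\frac2{p^2}-\frac{p+2\varrho_p+9}{p^2}=\frac3p-\frac{2\varrho_p}{p^2}+O(p^{-2}).
\]

\emph{Upper bound.} Now omit the indices belonging to $0,1,\infty$. Then $\sum d_i=p-3$ and $\sum d_i^2=p-3+2\varrho_p$. Put $r=p/(p-1)$ and $D'=\frac1{p-3}\sum d_i\delta_{t_i,r}$. For any model function $D\le w_q^\infty$, expand $\calE(D+D')\ge0$ by \eqref{eq:pair} and use Proposition \ref{prop:upper}. This gives
\begin{align*}
2\ell(D)-\calE(D)&\le\frac2{p-3}\sum_id_iD(v_{t_i,r})+\calE(D')\\
&\le\frac{2(p-3-2\varrho_p)}{(p-3)(p-1)}+\frac{10}{p(p-1)}+\frac{p(p-3+2\varrho_p)}{(p-1)(p-3)^2}.
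\end{align*}
Since $\varrho_p\le p$, the right-hand side is $\frac3p-\frac{2\varrho_p}{p^2}+O(p^{-2})$.
\end{proof}

\section*{\large Part II: The arithmetic self-intersection}

\section{The archimedean contribution}\label{sec:arch}

From now on we work over $\ZZ[\zeta_N]$, and $\pi$ has its usual meaning. Let $\overline H$ be the pull-back of the dualizing sheaf of the plane model to a regular model, with the Arakelov metric.

\subsection{The plane model}
Let $\mu$ be the canonical volume form of $F_N(\mathbb C)$. The forms
\[
x^{i-1}y^{j-1}\eta=N^{-2}t^{i/N-1}(1-t)^{j/N-1}dt\qquad(i,j\ge1,\ i+j<N)
\]
belong to distinct characters of $\mu_N^2$. They are therefore an orthogonal basis of the holomorphic differentials. For $a,b,c>0$ with $a+b+c=1$, the complex beta integral is
\[
\int_{\mathbb C}|t|^{2a-2}|1-t|^{2b-2}d^2t=\frac{\pi\,\Gamma(a)\Gamma(b)\Gamma(c)}{\Gamma(1-a)\Gamma(1-b)\Gamma(1-c)}.
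\]
Hence $t_*\mu$ is the measure $\nu_N$ of \eqref{eq:nu}. It is $\Sigma$-invariant.

\begin{prop}\label{prop:plane}
We have
\[
\frac{\overline H^2}{\varphi(N)}=\frac{(N-1)(N-2)(N-3)}{N}E_N+2(N-1)(N-3)\log N.
\]
\end{prop}

\begin{proof}
Metrize $\calO(1)$ so that $\calO(N-3)\cong H$ is an isometry. The curvature is then $N\mu$, and $\|Z\|$ is invariant under $\mu_N^2$. Let $P=(0:1:1)$ and put
\[
A=\int\log\|Z\|\,\mu,\qquad B=\log\|Z\|(P).
\]
The potential $U(t)=\int\log|t-s|\,d\nu_N(s)$ vanishes at $0$, by symmetry under $s\mapsto1/s$. So $\int\log\|X\|\mu=A$. The function $N\log\|Z\|+U\circ t$ is harmonic on $F_N(\mathbb C)$, hence constant. Comparing its mean with its value at $P$ gives
\begin{equation}\label{eq:AB}
N(B-A)=E_N.
\end{equation}

From $\prod_{\xi^N=1}(Y-\xi Z)=-X^N$ and invariance we get $\int\log\|Y-Z\|\mu=A$. Since $\div(Y-Z)=NP$, the Arakelov Green function satisfies
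\[
\log G(P,\cdot)=\tfrac1N\big(\log\|Y-Z\|-A\big).
\]
Near $P$ we have $y-1\sim-x^N/N$. By the definition of the Arakelov metric,
\[
\log\|dx\|(P)=\lim_{Q\to P}\log\frac{|x(Q)|}{G(P,Q)}=\frac{\log N+A-B}{N}.
\]
As $dx=N\eta$ at $P$, the left-hand side equals $\log N+(N-3)B$. With \eqref{eq:AB} this yields
\[
N(N-3)B=-(N-1)\log N-E_N/N.
\]

The sections $X$ and $Z$ have no common zero on the plane model. So only the $\varphi(N)$ complex embeddings contribute to their arithmetic intersection, and
\[
\overline{\calO(1)}^{\,2}/\varphi(N)=-NB-NA=E_N-2NB.
\]
Substitute the value of $B$ and multiply by $(N-3)^2$.
\end{proof}

\subsection{The integral $E_N$}

\begin{prop}\label{prop:energy}
There is a constant $\kappa_0$ such that $E_N=2\log N+\kappa_0+O(\log^2N/N)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the triangle $a,b,c\ge0$, $a+b+c=1$. Write $\langle\cdot\rangle_N$ for the mean over the $g$ points occurring in \eqref{eq:nu}, and $\langle\cdot\rangle_\infty$ for the mean over $\Delta$. Define $\nu_\infty$ by using the latter mean in \eqref{eq:nu}. The gamma quotient in \eqref{eq:nu} is $\theta=abc\,\sigma/\Pi$, where
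\[
\Pi=(1-a)(1-b)(1-c),\qquad
\sigma=\frac{\Gamma(2-a)\Gamma(2-b)\Gamma(2-c)}{\Gamma(1+a)\Gamma(1+b)\Gamma(1+c)}.
\]
The function $\sigma$ is smooth on $\Delta$ and equals $1$ on the side $a=0$. The function $\Pi$ is comparable to the distance to the nearest vertex. It follows that $\theta$ is Lipschitz, vanishes on the boundary, and is $O(a)$.

We write
\[
E_N=2I_N+\iint k\,d\nu_N\,d\nu_N,\qquad I_N=\int\log^+|t|\,d\nu_N,
\]
where $k(s,t)=\log|s-t|-\log^+|s|-\log^+|t|$, and we treat the two terms separately.

\emph{The first term.} By symmetry $I_N=\int\log^+|1/t|\,d\nu_N=\langle\theta\cdot(\frac1{2a^2}+L)\rangle_N$, where
\[
L=-\frac1\pi\int_{|t|\le1}\log|t|\cdot|t|^{2a-2}\big(|1-t|^{2b-2}-1\big)\,d^2t.
\]
This integral converges for $a,b>-1/2$, so $L$ is smooth on $\Delta$. Moreover $\theta/a^2-1/a=(bc\sigma-\Pi)/(a\Pi)$, and the numerator vanishes for $a=0$. Hence
\[
h=\frac{\theta}{2a^2}-\frac1{2a}+\theta L
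\]
is a smooth function divided by $\Pi$. From $h=O(\Pi^{-1})$ and $\nabla h=O(\Pi^{-2})$ we get $\langle h\rangle_N=\langle h\rangle_\infty+O(\log N/N)$. With Euler's constant $\gamma_0$, this gives
\[
I_N=\frac N{2g}\sum_{i=1}^{N-2}\frac{N-1-i}{i}+\langle h\rangle_N
=\log N+\gamma_0-1+\langle h\rangle_\infty+O\Big(\frac{\log N}N\Big).
\]

\emph{The second term.} On the region $|t|\le2$, $|1-t|\ge1/4$, put $u=u(t)=\log(6/|t|)\ge1$. The density of $\nu_N$ with respect to $|t|^{-2}d^2t$ is
\[
\rho_N=\pi^{-1}\big\langle\theta\,|t|^{2a}|1-t|^{2b-2}\big\rangle_N\qquad(4\le N\le\infty).
\]
The function being averaged is $O(ae^{-2au})$, and its gradient on $\Delta$ is $O((1+au)e^{-2au})$. Therefore
\begin{equation}\label{eq:dens}
\rho_N=O(u^{-2}),\qquad \rho_N-\rho_\infty=O\big(\min\{(Nu)^{-1},u^{-2}\}\big).
\end{equation}
The second estimate is the error of a Riemann sum when $u\le N$, and it follows from the first when $u>N$.

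Let $M(s,t)=1+|\log\chi(s,t)|$, where $\chi$ is the chordal distance. Then $k=O(M)$, and $\Sigma$ changes $M$ only by bounded factors. The $\Sigma$-translates of $\mathcal D=\{|t|\le\min\{1,|1-t|\}\}$ cover the sphere. For $t\in\mathcal D$ we claim that
\begin{equation}\label{eq:pot}
\int M(s,t)\,d\nu_N(s)=O(1+\log u(t))\qquad(4\le N\le\infty).
\end{equation}
The range $|s-t|\ge1/4$ contributes $O(1)$, and \eqref{eq:dens} applies to all other $s$. Among these, the range $|s-t|<|t|/2$ contributes $O(1/u(t))$. In the remaining range $|s-t|\ge\max\{|s|,|t|\}/3$, so $M=O(\min\{u(s),u(t)\})$. Integrating this against $u^{-2}du$ proves \eqref{eq:pot}.

By \eqref{eq:dens} and \eqref{eq:pot}, replacing $\nu_N$ by $\nu_\infty$ in both variables changes $\iint k$ by at most a constant times
\[
\int_1^\infty(1+\log u)\min\{(Nu)^{-1},u^{-2}\}\,du=O(\log^2N/N).
\]
The proposition follows, with
\begin{equation}\label{eq:kappa}
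\kappa_0=2\gamma_0-2+2\langle h\rangle_\infty+\iint k\,d\nu_\infty\,d\nu_\infty.\qedhere
\end{equation}
\end{proof}

\section{Formulas for $\om_N^2$}\label{sec:final}

\begin{thm}\label{thm:identity}
For every $N\ge4$ we have
\[
\frac{\om_N^2}{(2g-2)\varphi(N)}=\frac{2g}{N^2}E_N-\frac{2\log N}{N}+\sum_{p\mid N}c_p(N)\log p .
\]
\end{thm}

\begin{proof}
The plane model is smooth away from $N$. On a regular model dominating both it and $\fnm$, the pull-back of $\om_{\fnm}$ is therefore $\overline H\otimes\calO(\sum_{\mathfrak p\mid N}V_{\mathfrak p})$, with the trivial metric on the second factor. If $\mathfrak p\mid p$ and $p^n\|N$, then $V_{\mathfrak p}$ is the model function $P_N-n$ of Section \ref{sec:local}. Hence
\[
2(H\cdot V_{\mathfrak p})+V_{\mathfrak p}^2=\varphi(p^n)N(N-3)\big(c_p(N)-2n\big).
\]
Since $\sum_{\mathfrak p\mid p}\log\operatorname{Nm}(\mathfrak p)=\varphi(N)\log p/\varphi(p^n)$, we obtain
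\[
\om_N^2=\overline H^2+\varphi(N)N(N-3)\Big(\sum_{p\mid N}c_p(N)\log p-2\log N\Big).
\]
Now use Proposition \ref{prop:plane} and $2g-2=N(N-3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqfree}]
Insert Proposition \ref{prop:once} and $\log N=\sum_{p\mid N}\log p$ into Theorem \ref{thm:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:energy}, the first two terms in Theorem \ref{thm:identity} add up to $2\log N+\kappa_0+O(\log^2N/N)$. By Proposition \ref{prop:cq}, replacing each $c_p(N)$ by $c(p^n)$ changes the sum by $O(\log N/N)$. The properties of $c(q)$ are those of Proposition \ref{prop:cq} and Theorem \ref{thm:cq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Mit'kin \cite{Mi} and Heath-Brown \cite{HB} proved that the polynomial $\sum_{j=1}^{p-1}t^j/j$ has $O(p^{2/3})$ roots in $\FF_p$. By \S\ref{sec:psi} this means $\varrho_p=O(p^{2/3})$. Hence $c(p^n)=3/p+O(p^{-4/3})$ for all $n\ge1$. Since $\sum_pp^{-4/3}\log p$ converges, the corollary follows from Theorem \ref{thm:main}.
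\end{proof}

\end{document}
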